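\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\calH{\mathcal{H}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Time averages for weakly damped Klein-Gordon equations]{Time averages and convergence to equilibrium for weakly damped Klein-Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burq, Raugel and Schlag that global radial solutions of the focusing Klein-Gordon equation with damping $(1+t)^{-a}$ approach an equilibrium at the rate $\exp(-ct^{1-a})$. The key is that the average of the solution over a unit time interval is an approximate critical point of the energy. The proof works for all $a<1$, instead of $a<\frac13$. The original statement needs two corrections: the dimension must be at least two, and a {\L}ojasiewicz-Simon inequality, asserted there for all equilibria, must be assumed at degenerate ones. We show by examples that the statement is false otherwise. For every sum of powers and $a<\frac13$, we prove convergence without assuming this inequality.
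\end{abstract}

\maketitle

\section{Introduction}

Global solutions of focusing dispersive equations are expected to split, for large times, into coherent structures and radiation. For the radial energy-critical wave equation in $\R^3$ this was proved by Duyckaerts, Kenig and Merle~\cite{DKM}. Less is known for subcritical Klein-Gordon equations, where Cazenave's bound on global solutions~\cite{Caz} covers only part of the range of powers. Damping makes the problem accessible. Burq, Raugel and Schlag showed in~\cite{BRS1} that, with constant damping, global radial solutions tend to an equilibrium, and in~\cite{BRS2} they let the damping decay in time. The purpose of this note is to simplify the proof of the main theorem of~\cite{BRS2} and to correct its statement.

All functions on $\R^d$ are radial. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$, and $H^{-1}$ for the dual of $H^1=H^1_{rad}(\R^d)$. The equation is
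\begin{equation*}\tag*{$(KG)_\alpha$}\label{KG}
u_{tt}+2\alpha(t)u_t-\Delta u+u-f(u)=0,\qquad \alpha(t)=(1+t)^{-a},\quad 0\le a<1,
\end{equation*}
for $\vec u=(u,u_t)$ in $\calH=H^1\times L^2$. As in~\cite{BRS2}, $f$ is odd and $C^1$, $F(y)=\int_0^yf$, and for some $\gamma>0$,
\begin{equation*}\tag*{$(H.1)_f$}\label{H1}
\int_{\R^d}\big(2(1+\gamma)F(v)-vf(v)\big)\,dx\le0\qquad\text{for all }v\in H^1 .
\end{equation*}
Moreover, for some $0<\beta<\theta-1$ with $\beta\le1$ and $(d-2)\theta<d+2$,
\begin{equation*}\tag*{$(H.2)_f$}\label{H2}
\begin{aligned}
|f'(y)|&\le C\max(|y|^\beta,|y|^{\theta-1}),\\
|f'(y_1)-f'(y_2)|&\le C|y_1-y_2|^\beta\big(1+|y_1|^{\theta-1-\beta}+|y_2|^{\theta-1-\beta}\big).
\end{aligned}
\end{equation*}
These two hypotheses are in force throughout. Set
\[
P(v)=\int_{\R^d}F(v)\,dx,\qquad J(v)=\tfrac12\|v\|_{H^1}^2-P(v),\qquad E(t)=J(u(t))+\tfrac12\|u_t(t)\|^2 .
\]
For $d\le6$ the standard local theory (see \cite[Theorem 2.3]{BRS1}; the damping is a bounded linear perturbation) gives a maximal solution $\vec u\in C([0,T^*),\calH)$. It blows up if $T^*<\infty$, and it satisfies
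\begin{equation}\label{energy}
E'(t)=-2\alpha(t)\|u_t(t)\|^2 .
\end{equation}
An \emph{equilibrium} is a critical point $Q$ of $J$ in $H^1$. It is \emph{nondegenerate} if $J''(Q)$ is injective on $H^1$. For $\sigma\in\{1,2\}$ we consider the one-sided {\L}ojasiewicz-Simon inequality
\begin{equation*}\tag*{$(LS)_\sigma$}
J(v)-J(Q)\le C\|J'(v)\|_{H^{-1}}^\sigma\qquad\text{for all $v$ near $Q$ in }H^1 .
\end{equation*}
Our main result is the following.

\begin{theorem}\label{T1}
Let $2\le d\le6$ and $0\le a<1$. Any solution of \ref{KG} either blows up in finite time, or is global and $E(t)$ has a limit $\ell\ge0$. In the second case, if $(LS)_2$ holds at the equilibria of energy $\ell$, then there are an equilibrium $Q$ and $c_0,c_1>0$ such that
\begin{equation}\label{rate}
\|\vec u(t)-(Q,0)\|_{\calH}\le c_0\exp\big(-c_1(1+t)^{1-a}\big),\qquad t\ge0 .
\end{equation}
The inequality $(LS)_2$ holds at every nondegenerate equilibrium, and at every interior point of an arc of equilibria.
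\end{theorem}

In \cite[Theorem 1.1]{BRS2}, the alternative between blow-up and \eqref{rate} is stated for $a<\frac13$ and $1\le d\le6$, with no condition on the equilibria. The proof there uses the compactness of radial Sobolev embeddings, which fails for $d=1$. It also uses $(LS)_2$, which \cite[Theorem A.1]{BRS2} asserts at every equilibrium. That assertion is deduced from a result of Haraux and Jendoubi~\cite{HJ07}. The hypothesis of that result is precisely that $Q$ is nondegenerate or interior to a curve of equilibria, and this is not verified. So Theorem~\ref{T1} contains what the argument of~\cite{BRS2} establishes, with a larger range of $a$. Neither restriction can be dropped, for any value of $a$.

\begin{theorem}\label{T2}
Let $0\le a<1$.
\begin{enumerate}
\item For $d=3$ there are a smooth $f$ satisfying \ref{H1} and \ref{H2}, an equilibrium $Q$, and a global solution with $\|\vec u(t)-(Q,0)\|_\calH\asymp t^{-1-a}$ as $t\to\infty$.
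\item For $d=1$ and $f(u)=u^3$, some global even solution converges to no equilibrium.
\end{enumerate}
\end{theorem}

Convergence without a rate needs much less than $(LS)_2$.

\begin{theorem}\label{T3}
Let $2\le d\le6$ and $0\le a<\frac13$. A global solution converges in $\calH$ to an equilibrium in each of the following cases:
\begin{enumerate}
\item $(LS)_1$ holds at the equilibria of energy $\ell$;
\item $f(y)=\sum_i c_i|y|^{p_i-1}y$ is a finite sum of powers, $p_i>1$;
\item $a=0$.
\end{enumerate}
\end{theorem}

Case (2) contains all the examples given in~\cite{BRS2}, and case (3) recovers the convergence theorem of~\cite{BRS1}. One part of the original statement is neither proved nor refuted here: convergence without a rate when $0<a<\frac13$ and even $(LS)_1$ fails. The proof in~\cite{BRS2} does not cover this case either.

The argument of~\cite{BRS2} follows the sign of a modified energy along specially chosen time intervals. It needs an a priori $L^2$ bound and, for $d=3$ and $\theta>4$, Strichartz and observability estimates. We use none of these. Let $\eps_n$ be the $L^2_{t,x}$ norm of $u_t$ on $[n,n+1]$, and let $U_n$ be a weighted average of $u$ over that interval. Three integrations by parts show that, when $\eps_n$ is small,
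\[
J'(U_n)=O(\eps_n),\qquad E(n)=J(U_n)+O(\eps_n^2).
\]
The Palais-Smale condition and $(LS)_2$ then give $E(n)-\ell\le C\eps_n^2$ for \emph{all} large $n$, and \eqref{rate} follows from \eqref{energy}.

Several ingredients are classical. Bounding the energy by the dissipation over unit intervals is Nakao's method~\cite{Nak}. Palais-Smale sequences were extracted from damped trajectories by Feireisl~\cite{Fei}. Lemma~\ref{positive} is Levine's concavity argument~\cite{Lev}, and Lemma~\ref{LS} is Simon's reduction~\cite{Sim}. The continuity argument in Proposition~\ref{key} is akin to the trapping lemma of \cite[Section 4.4]{BRS2}, and Section~5 uses the one-dimensional kernel in the manner of Hale and Raugel~\cite{HR}. {\L}ojasiewicz inequalities were combined with vanishing damping in~\cite{HJ13} for differential equations and in~\cite{JXZ} for wave equations. Theorem~\ref{T2} has predecessors for constant damping without radial symmetry. C\^ote and Yuan~\cite{CY} found convergence at the rate $t^{-1}$ to a degenerate excited state, and C\^ote, Martel and Yuan~\cite{CMY} constructed multi-solitons on the line.

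The paper is organized as follows. Section~2 collects basic properties, and Section~3 contains the averaging estimate. Theorem~\ref{T1} is proved in Section~4, except for its last sentence, which is Lemma~\ref{LS} in Appendix~A. Sections~5 and~6 prove Theorems~\ref{T3} and~\ref{T2}; they are not needed for Theorem~\ref{T1}.

\section{Basic properties}

\subsection{The stationary functional}

By \ref{H2} we have $J\in C^2(H^1)$ and $|f'(y)|\le C(1+|y|^{\theta-1})$. Since $\theta$ is subcritical, $\|w\|_{L^{\theta+1}}\le C\|w\|^\eta\|w\|_{H^1}^{1-\eta}$ for some $\eta\in(0,1)$. H\"older's and Young's inequalities therefore give the following on each ball $\|v\|_{H^1}\le M$. The functionals $P$ and $J''$ are bounded, $P$ is uniformly continuous \emph{for the $L^2$ norm}, and
\begin{equation}\label{garding}
\la J''(v)w,w\ra\ge\tfrac12\|w\|_{H^1}^2-C_M\|w\|^2,\qquad w\in H^1 .
\end{equation}
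Hypothesis \ref{H1} can be rewritten as
\begin{equation}\label{AR}
\gamma\|v\|_{H^1}^2\le2(1+\gamma)J(v)-\la J'(v),v\ra .
\end{equation}

\begin{lemma}[Palais-Smale condition]\label{PS}
Let $d\ge2$. If $J(v_n)$ is bounded and $J'(v_n)\to0$ in $H^{-1}$, then a subsequence of $(v_n)$ converges in $H^1$ to an equilibrium.
\end{lemma}

\begin{proof}
By \eqref{AR}, $(v_n)$ is bounded. Along a subsequence, $v_n\to Q$ weakly in $H^1$, and strongly in $L^{\beta+2}\cap L^{\theta+1}$ by the compact radial embedding~\cite{Str}. Since $|f(y)|\le C(|y|^{\beta+1}+|y|^\theta)$,
\[
\|v_n-Q\|_{H^1}^2=\la J'(v_n)-J'(Q),v_n-Q\ra+\int\big(f(v_n)-f(Q)\big)(v_n-Q)\,dx\to0 .\qedhere
\]
\end{proof}

\subsection{Convexity argument}

\begin{lemma}\label{positive}
A global solution satisfies $E(t)\ge0$ for all $t$.
\end{lemma}

\begin{proof}
Suppose $E(t_0)<0$. We may increase $t_0$ so that $|\alpha'|\le\gamma$ on $[t_0,\infty)$. Put
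\[
y=\tfrac12\|u\|^2+\int_{t_0}^t\alpha\|u\|^2ds,\qquad B=\|u_t\|^2+2\int_{t_0}^t\alpha\|u_t\|^2ds .
\]
By the equation, \eqref{AR} and \eqref{energy},
\[
y''=\|u_t\|^2-\la J'(u),u\ra+\alpha'\|u\|^2\ge(2+\gamma)B+2|E(t_0)| .
\]
Hence $y'\to\infty$. On the other hand, by $\alpha'\le0$ and the Cauchy-Schwarz inequality,
\[
y'=(u,u_t)+\alpha\|u\|^2\le(u,u_t)+2\int_{t_0}^t\alpha(u,u_t)\,ds+C\le\sqrt{2yB}+C .
\]
So $yy''\ge(1+\frac\gamma4)(y')^2$ for large $t$. Then $y^{-\gamma/4}$ is positive, concave and tends to $0$, which is impossible.
\end{proof}

\section{Averaging over unit time intervals}

Let $\vec u$ be a global solution. By Lemma~\ref{positive}, $E(t)$ decreases to a limit $\ell\ge0$. Set
\[
I_n=[n,n+1],\qquad \eps_n^2=\int_{I_n}\|u_t\|^2dt,\qquad D_n=E(n)-\ell .
\]
By \eqref{energy} and the Cauchy-Schwarz inequality,
\begin{gather}
2\alpha(n+1)\eps_n^2\le D_n-D_{n+1}\le2\eps_n^2,\label{diss}\\
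\|u(t)-u(s)\|\le\eps_n\qquad(s,t\in I_n).\label{osc}
\end{gather}
The weight $\omega(t)=2\sin^2(\pi t)$ has integral $1$ on $I_n$, vanishes at the endpoints, and satisfies $|\omega'|\le C\sqrt\omega$. We write $\overline g=\int_{I_n}\omega g\,dt$ and $U_n=\overline u$.

\begin{proposition}\label{key}
Let $E(0)\le E_0$. There are $\eps_*,M,C>0$, depending only on $d$, $f$ and $E_0$, such that $\eps_n\le\eps_*$ implies
\[
\sup_{t\in I_n}\|u(t)\|_{H^1}\le M,\qquad \|J'(U_n)\|_{H^{-1}}\le C\eps_n,\qquad |E(n)-J(U_n)|\le C\eps_n^2 .
\]
\end{proposition}

\begin{proof}
Write $\eps=\eps_n\le1$ and $U=U_n$. The equation reads $J'(u)=-u_{tt}-2\alpha u_t$. For $w\in C(I_n,H^1)\cap C^1(I_n,L^2)$, an integration by parts in time gives
\[
\overline{\la J'(u),w\ra}=\int_{I_n}\big(\omega\,(u_t,w_t)+(\omega'-2\alpha\omega)(u_t,w)\big)\,dt ,
\]
and therefore
\begin{equation}\label{test}
\Big|\,\overline{\la J'(u),w\ra}\,\Big|\le C\eps\Big(\,\overline{\|w\|^2}+\overline{\|w_t\|^2}\,\Big)^{1/2}.
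\end{equation}
We use this with three choices of $w$.

\smallskip\noindent\textbf{Step 1: $w=u$.} Averaging \eqref{AR} and using $J(u)\le E_0$, we get
\[
\gamma\,\overline{\|u\|_{H^1}^2}\le2(1+\gamma)E_0+C\big(\,\overline{\|u\|^2}+2\,\big)^{1/2}.
\]
Thus $\overline{\|u\|_{H^1}^2}\le M_0^2$ for a constant $M_0$, and $\|u(s)\|_{H^1}\le M_0$ for some $s\in I_n$. Fix $M>M_0$ such that
\[
\tfrac12M^2>E_0+1+\sup\{P(v):\|v\|_{H^1}\le M_0\}.
\]
Choose $\eps_*\le1$ so that $|P(v_1)-P(v_2)|\le1$ whenever $\|v_i\|_{H^1}\le M$ and $\|v_1-v_2\|\le\eps_*$. If $\eps\le\eps_*$ and $\|u(t)\|_{H^1}=M$ for some $t\in I_n$, then \eqref{osc} gives
\[
\tfrac12M^2=J(u(t))+P(u(t))\le E_0+P(u(s))+1,
\]
a contradiction. By continuity, $\|u\|_{H^1}<M$ on $I_n$, and so $\|U\|_{H^1}\le M$.

\smallskip\noindent\textbf{Step 2: $w=u-U$.} Here $\overline w=0$, $w_t=u_t$, and $\|w\|\le\eps$ by \eqref{osc}. By \eqref{garding} and \eqref{test},
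\[
\tfrac12\overline{\|w\|_{H^1}^2}-C_M\eps^2\le\overline{\la J'(u)-J'(U),w\ra}=\overline{\la J'(u),w\ra}\le C\eps^2 .
\]
Hence
\begin{equation}\label{variance}
\overline{\|u-U\|_{H^1}^2}\le C\eps^2 .
\end{equation}

\smallskip\noindent\textbf{Step 3: $w$ independent of $t$.} Now \eqref{test} says that $\|\overline{J'(u)}\|_{H^{-1}}\le C\eps$. As $J''$ is bounded on the ball of radius $M$, \eqref{variance} gives $\|J'(U)\|_{H^{-1}}\le C\eps$. In the Taylor expansion of $J(u)$ about $U$ the linear term has average zero, so \eqref{variance} also gives $|\overline{J(u)}-J(U)|\le C\eps^2$. Finally, $|\overline E-\overline{J(u)}|\le\eps^2$, and $|E(n)-\overline E|\le2\eps^2$ by \eqref{diss}.
\end{proof}

It follows that convergence need only be proved in $L^2$.

\begin{lemma}\label{upgrade}
Let $d\ge2$. If $\eps_n\to0$ and $u(t)\to Q$ in $L^2$, then $Q$ is an equilibrium, $J(Q)=\ell$, and for large $t$,
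\[
\|\vec u(t)-(Q,0)\|_\calH^2\le C\big(E(t)-\ell+\|u(t)-Q\|^2\big).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{key}, $J'(U_n)\to0$ and $J(U_n)\to\ell$. Since $U_n\to Q$ in $L^2$, Lemma~\ref{PS} gives $J'(Q)=0$ and $J(Q)=\ell$. For large $t$ we have $\|u(t)\|_{H^1}\le M$, so Taylor's formula and \eqref{garding} yield
\[
E(t)-\ell=\tfrac12\|u_t\|^2+J(u)-J(Q)\ge\tfrac12\|u_t\|^2+\tfrac14\|u-Q\|_{H^1}^2-C\|u-Q\|^2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T1}}

\begin{lemma}\label{nakao}
Let $d\ge2$ and $\sigma\in\{1,2\}$. If $(LS)_\sigma$ holds at the equilibria of energy $\ell$, then $D_n\le C\eps_n^\sigma$ for all large $n$.
\end{lemma}

\begin{proof}
Otherwise there are $n_j\to\infty$ with $D_{n_j}>j\eps_{n_j}^\sigma$. Since $D_n\le E(0)$, this forces $\eps_{n_j}\to0$. By Proposition~\ref{key} and Lemma~\ref{PS}, a subsequence of $(U_{n_j})$ converges in $H^1$ to an equilibrium of energy $\ell$. For large $n$ in this subsequence,
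\begin{equation}\label{chain}
D_n\le J(U_n)-\ell+C\eps_n^2\le C\|J'(U_n)\|_{H^{-1}}^\sigma+C\eps_n^2\le C\eps_n^\sigma ,
\end{equation}
a contradiction.
\end{proof}

Take $\sigma=2$. By \eqref{diss} and Lemma~\ref{nakao}, $D_{n+1}\le\big(1-c\,\alpha(n+1)\big)D_n$ for large $n$. Hence, with constants $c>0$ that change from one inequality to the next,
\[
D_n\le Ce^{-cn^{1-a}},\qquad \eps_n^2\le\frac{D_n}{2\alpha(n+1)}\le Ce^{-cn^{1-a}} .
\]
By \eqref{osc}, $u(t)$ has a limit $Q$ in $L^2$, and for $t\in I_n$,
\[
\|u(t)-Q\|\le\sum_{k\ge n}\eps_k\le Ce^{-cn^{1-a}} .
\]
Lemma~\ref{upgrade} now gives \eqref{rate} for large $t$, and so for all $t$ after increasing $c_0$. The last sentence of the theorem is Lemma~\ref{LS}.\qed

\section{Proof of Theorem \ref{T3}}

By Lemma~\ref{powers}, case (2) is contained in case (1). We may assume that $D_n>0$ for all $n$, since otherwise $u$ is eventually stationary. We first claim that
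\begin{equation}\label{series}
\eps_n\to0,\qquad \sum_k(1+k)^a\big(\sqrt{D_k}-\sqrt{D_{k+1}}\big)<\infty .
\end{equation}
For $a=0$ this is immediate from \eqref{diss}. In case (1), Lemma~\ref{nakao} and \eqref{diss} give $D_n-D_{n+1}\ge c\,\alpha(n+1)D_n^2$. Thus $D_{n+1}^{-1}-D_n^{-1}\ge c\,\alpha(n+1)$, and $D_n\le Cn^{a-1}$. It follows that $\eps_n^2\le Cn^{2a-1}\to0$. Summation by parts bounds the series by $C+C\sum k^{3(a-1)/2}$, which is finite for $a<\frac13$.

By Proposition~\ref{key} and Lemma~\ref{PS}, the sequence $(U_n)$ is precompact in $H^1$, and its limit set $\Omega$ consists of equilibria of energy $\ell$. The $L^2$ and $H^1$ topologies agree on the closure of this sequence. Since $\|U_{n+1}-U_n\|\to0$, the set $\Omega$ is connected. If it is a single point, Lemma~\ref{upgrade} concludes the proof.

Suppose it is not. Being compact and connected, $\Omega$ then has nontrivial connected subsets in every neighborhood of any of its points. By Lemma~\ref{LS} these lie on a simple curve, so $\Omega$ contains an arc. Let $Q$ be an interior point of this arc, so that $(LS)_2$ holds at $Q$. As in \eqref{chain}, there is $\rho>0$ such that $D_k\le C\eps_k^2$ whenever $k$ is large and $\|u(k)-Q\|<\rho$. For these $k$, \eqref{diss} gives
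\[
\|u(k+1)-u(k)\|\le\eps_k\le\frac{C\eps_k^2}{\sqrt{D_k}}\le C(1+k)^a\big(\sqrt{D_k}-\sqrt{D_{k+1}}\big).
\]
Choose $n$ with $\|u(n)-Q\|<\rho/2$, so large that the sum of the right-hand sides over $k\ge n$ is less than $\rho/2$. This is possible by \eqref{series}. By induction, the estimate holds for all $k\ge n$. Then $u(t)$ converges in $L^2$ and $\Omega$ is a point, a contradiction.\qed

\section{Proof of Theorem \ref{T2}}

\subsection{A degenerate equilibrium}

Let $d=3$. We first choose the potential $V=f'(Q)$, and then read off $Q$ and $f$. Call $V(r)\ge0$ \emph{admissible} if it is smooth, nonincreasing, compactly supported and constant near $r=0$. On $H^1_0(0,\infty)$ consider the forms
\[
q_0(w)=\int(w'^2-Vw^2)\,dr,\qquad q_1(w)=q_0(w)+2\int r^{-2}w^2dr .
\]
Let $\mu_0(V)$ be the second min-max level of $q_0$, and $\mu_1(V)$ the first min-max level of $q_1$. When negative, they are simple eigenvalues, with eigenfunctions $r\phi$ and $r^2h$. Here $\phi$ and $h$ decay exponentially, $h>0$, and they solve
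\begin{equation}\label{ode}
y''+\frac{N-1}{r}y'+(V+\mu)y=0,\qquad y(0)=1,\quad y'(0)=0,
\end{equation}
with $(N,\mu)=(3,\mu_0)$ and $(5,\mu_1)$ respectively.

\begin{lemma}\label{potential}
There is an admissible $V$ with $\mu_0(V)=\mu_1(V)=-1$ and
\[
T:=\int_0^\infty|V'|\,\frac{\phi^3}{h}\,r\,dr>0 .
\]
\end{lemma}

\begin{proof}
Let $k_1\in(\pi,\frac{3\pi}2)$ solve $\tan k_1=k_1$, and fix $k>k_1$ and $R>1$ with $kR<\frac{3\pi}2$. Take $V_0$ admissible with $k^2\mathbf 1_{[0,1]}\le V_0\le k^2\mathbf 1_{[0,R]}$. The test function $\frac{\sin k_1r}{k_1r}-\cos k_1r$ on $[0,1]$ gives $\mu_1(V_0)\le k_1^2-k^2<0$. A square well with $kR<\frac{3\pi}2$ has only one radial bound state, so $\mu_0(V_0)=0$.

Take $W\le2r^{-2}$ admissible, with equality on $[\rho,1]$. Then $\mu_1(V_0+W)\ge-k^2$. Since $2$ exceeds the Hardy constant $\frac14$, some $w\in C_c^\infty(0,\infty)$ has $\int(w'^2-2r^{-2}w^2)\,dr<0$. Two concentrated dilates of $w$ with disjoint supports show that $\mu_0(V_0+W)<-k^2$ if $\rho$ is small. Fix such a $W$.

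Finally, let $S\ne0$ be admissible and $S_\delta(r)=\delta^{-3/2}S(r/\delta)$. As $\delta\to0$,
\[
\int rS_\delta\,dr\to0,\qquad \int r|S_\delta'|\,dr=\int S_\delta\,dr\to\infty .
\]
Since $w(r)^2\le r\int w'^2$, adding $S_\delta$ changes the levels by $o(1)$. So for small $\delta$, the difference $\mu_0-\mu_1$ changes sign along $V_0+\tau W+S_\delta$, $0\le\tau\le1$. It vanishes at some $\tau_\delta$. The common level $\mu_\delta$ is bounded below and is at most $\mu_1(V_0)<0$.

Let $\delta\to0$ along a sequence for which $\tau_\delta$ and $\mu_\delta$ converge. The Volterra form of \eqref{ode} is
\[
y(r)=1-\frac1{N-2}\int_0^rs\big(1-(s/r)^{N-2}\big)(V+\mu)y\,ds .
\]
It shows that $\phi$ and $h$ converge locally uniformly on $[0,\infty)$ to solutions of the limiting equations. The limit of $h$ is a nonnegative nonzero solution, hence positive. Thus the contribution of $V_0+\tau_\delta W$ to $T$ stays bounded. On the support of $S_\delta$ we have $\phi^3/h\to1$, so the contribution of $S_\delta$ tends to $+\infty$. Hence $T>0$ for some $\delta$. A dilation makes the common level equal to $-1$.
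\end{proof}

Put $Q(r)=\int_r^\infty sh(s)\,ds$, which is strictly decreasing. By \eqref{ode},
\[
(Q-\Delta Q)'=r\big(h''+4h'/r-h\big)=VQ' .
\]
Define $f$ on $(0,Q(0)]$ by $f(Q)=Q-\Delta Q$. Then $f'(Q)=V$, so $f$ is smooth and convex, vanishes on a maximal interval $(0,y_1]$, and is affine near $Q(0)$. Extend it to a smooth odd function, convex on $[0,\infty)$, with $f''=1$ for large $y$. Then \ref{H2} holds with $\theta=2$ and $\beta=\frac12$. For $y>y_1$, convexity gives $2F/(yf)\le1-y_1/y$, and $2F/(yf)\to\frac23$ at infinity. So \ref{H1} holds too.

The function $Q$ is an equilibrium, and $L=J''(Q)=-\Delta+1-V$. This operator has one negative eigenvalue $-\nu^2$, with normalized eigenfunction $Y$. Its kernel is $\R\phi$, and it is coercive on the orthogonal complement of $Y$ and $\phi$. Since $f''(Q)=V'/Q'$, we have $\int f''(Q)\phi^3dx=4\pi T>0$. We now replace $\phi$ by $-\phi/\|\phi\|$, so that
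\[
b:=-\tfrac12\int_{\R^3}f''(Q)\phi^3dx>0 .
\]
Note that $J(Q+s\phi)-J(Q)\sim bs^3/3$ while $J'(Q+s\phi)=O(s^2)$. Thus $(LS)_2$ fails at $Q$.

\subsection{A slowly converging solution}

Write $v=u-Q=\xi\phi+zY+w$ with $w\perp\phi,Y$. Then $v_{tt}+2\alpha v_t+Lv=\mathcal N$, where $\mathcal N=f(Q+v)-f(Q)-f'(Q)v$. As $f''$ and $f'''$ are bounded,
\begin{equation}\label{N}
\|\mathcal N\|\le C\|v\|_{H^1}^2,\qquad (\mathcal N,\phi)=-b\xi^2+O\big(\|v-\xi\phi\|_{H^1}\|v\|_{H^1}+\|v\|_{H^1}^3\big).
\end{equation}
Let $m(t)=\int_t^\infty\exp(-2\int_t^s\alpha)\,ds$. Then $m'=2\alpha m-1$, and $2\alpha m\to1$ because $\alpha'=o(\alpha^2)$. With $\kappa=\sqrt{\nu^2+\alpha^2}$ and a small constant $c_*>0$, set
\begin{gather*}
X=\xi+m\xi',\qquad \zeta_\pm=z'+(\alpha\pm\kappa)z,\\
Z^2=\xi'^2+\zeta_-^2+\|w_t\|^2+\la Lw,w\ra+2c_*\alpha(w,w_t).
\end{gather*}
Then $Z+|\zeta_+|\asymp\|v-\xi\phi\|_{H^1}+\|v_t\|$. Differentiating, we find
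\begin{align*}
X'&=m(\mathcal N,\phi),\\
\zeta_\pm'&=(-\alpha\pm\kappa)\zeta_\pm+O\big(|\alpha'||z|+\|v\|_{H^1}^2\big),\\
Z'&\le-c\alpha Z+C\big(|\alpha'||z|+\|v\|_{H^1}^2\big)\qquad\text{where }Z>0 .
\end{align*}
Note that $\kappa-\alpha\ge c>0$. Choose $\eta$ small, then $\delta\ll\eta$, then $t_0$ large. For $t\ge t_0$ consider the region
\[
0<X\le\delta\alpha^2,\qquad Z\le B,\qquad|\zeta_+|\le B,\qquad\text{where }B=\eta\alpha X .
\]
In this region $|\xi-X|+\|v-\xi\phi\|_{H^1}+\|v_t\|\le C\eta X$. So $\|\vec v\|_\calH\asymp X$, and by \eqref{N},
\begin{equation}\label{X}
-CX^2/\alpha\le X'\le-cX^2/\alpha .
\end{equation}
Consequently
\[
|B'|+|\alpha'||z|+\|v\|_{H^1}^2\le C\big(\delta/\eta+|\alpha'|/\alpha^2\big)\alpha B ,
\]
and the factor in parentheses is as small as we wish. It follows that $(Z-B)'<0$ where $Z=B$, and that $(|\zeta_+|-B)'>0$ where $|\zeta_+|=B$. By \eqref{X}, $X$ cannot reach $0$ in finite time, and $(X-\delta\alpha^2)'<0$ where $X=\delta\alpha^2$. So a solution can leave the region only through $\zeta_+=\pm B$, and it does so transversally.

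At time $t_0$ prescribe $X=X_0>0$ small and $Z=0$, and let $\zeta_+$ range over $[-B,B]$. The values leading to an exit through $\zeta_+=B$, and those leading to an exit through $\zeta_+=-B$, form two disjoint relatively open sets. Each contains an endpoint. Hence some solution stays in the region for all $t\ge t_0$. For it, \eqref{X} gives $(1/X)'\asymp t^a$, so $\|\vec v(t)\|_\calH\asymp t^{-1-a}$. The nonlinearity is locally Lipschitz from $H^1$ to $L^2$, so for $X_0$ small enough this solution extends backwards to $t=0$. This proves part (1).

\subsection{Dimension one}

Let $d=1$ and $f(u)=u^3$. The even equilibria are $0$ and $\pm Q$, with $Q=\sqrt2/\cosh x$. The kernel of $J''(Q)$ on the whole line is spanned by the odd function $Q'$. So $J''(\pm Q)$ is invertible on even functions, and $(LS)_2$ holds at $\pm Q$ as in Lemma~\ref{LS}. By concentration-compactness~\cite{Lio}, a Palais-Smale sequence splits, up to a subsequence, into finitely many separating translates of $\pm Q$. For even functions the translates that escape to infinity come in pairs. So Lemma~\ref{PS} remains true at levels below $2J(Q)$. Lemma~\ref{positive} and Proposition~\ref{key} did not use $d\ge2$.

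Suppose that every global even solution converges to an equilibrium. Partition the data into three sets $\mathcal A$, $\mathcal B$ and $\Sigma$, according as the solution tends to $0$, blows up, or tends to $\pm Q$.

The set $\mathcal A$ is open, since by \eqref{energy} a solution that comes close to $0$ stays close to $0$. The set $\mathcal B$ is open as well. Indeed, if $E\ge0$ on a finite interval $[0,T^*)$, then \eqref{energy} bounds $\|u\|$ there. The inequality $\int u^4\le C\|u\|^3\|u_x\|$ then bounds $\vec u$, so there is no blow-up. With Lemma~\ref{positive}, this shows that blow-up occurs if and only if the energy becomes negative.

Apply the proof of Lemma~\ref{nakao} to a sequence of solutions with data in $\Sigma$ and $E(0)\le E_0$. It gives a single constant $C$ such that $D_n\le C\eps_n^2$ for all such solutions, as soon as $D_n<J(Q)/2$. This last condition is open in $\Sigma$. So the $L^2$ convergence in Section~4 is locally uniform on $\Sigma$, and the limit depends continuously on the data.

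Let $\Pi$ be a two-dimensional subspace of $H^1\times\{0\}$. The set $\mathcal A\cap\Pi$ is a symmetric open neighborhood of $0$ in $\Pi$. It is bounded, because large data in $\Pi$ have negative energy. Its boundary lies in $\Sigma$, and the sign of the limit is a continuous odd map from this boundary to $\{-1,1\}$. This contradicts the Borsuk-Ulam theorem and proves part (2).\qed

\appendix
\section{The {\L}ojasiewicz-Simon inequality}

Let $d\ge2$, let $Q$ be an equilibrium, and let $L=J''(Q)=-\Delta+1-f'(Q)$. By \ref{H2} and the compact radial embedding, $L:H^1\to H^{-1}$ is a compact perturbation of an isomorphism. Its kernel has dimension at most one. Indeed, for two of its elements the Wronskian $r^{d-1}(\phi_1\phi_2'-\phi_1'\phi_2)$ is constant and integrable on $(0,\infty)$, hence zero.

If $\ker L=\R\phi\ne\{0\}$, choose $\lambda\in H^{-1}$ with $\lambda(\phi)\ne0$. Otherwise take $\lambda=0$. Define
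\[
\Phi(v)=J'(v)+\lambda(v-Q)\,\lambda .
\]
If $Lw+\lambda(w)\lambda=0$, pairing with $\phi$ gives $\lambda(w)=0$, and then $w=0$. So $\Phi'(Q)$ is injective, hence invertible, and $\Phi$ is a $C^1$ diffeomorphism near $Q$. For small $s$ put
\[
Q_s=\Phi^{-1}(s\lambda),\qquad\Gamma(s)=J(Q_s).
\]

\begin{lemma}\label{LS}
The equilibria near $Q$ lie on the curve $s\mapsto Q_s$. If $\Gamma(s)-\Gamma(0)\le C|\Gamma'(s)|^\sigma$ for small $s$, then $(LS)_\sigma$ holds at $Q$. In particular, $(LS)_2$ holds if $Q$ is nondegenerate or is an interior point of an arc of equilibria.
\end{lemma}

\begin{proof}
For $v$ near $Q$ let $s=\lambda(v-Q)$. Then $\Phi(v)-\Phi(Q_s)=J'(v)$, so
\[
\|v-Q_s\|_{H^1}\le C\|J'(v)\|_{H^{-1}} .
\]
This gives the first assertion. Since $J''$ is locally bounded, it also gives
\[
|J(v)-\Gamma(s)|\le C\|J'(v)\|_{H^{-1}}^2,\qquad|\Gamma'(s)|\le C\|J'(Q_s)\|_{H^{-1}}\le C\|J'(v)\|_{H^{-1}},
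\]
and the second assertion follows. If $Q$ is nondegenerate, then $Q_s=Q$. If $Q$ is interior to an arc of equilibria, this arc contains $Q_s$ for all small $s$. In both cases $\Gamma$ is constant.
\end{proof}

The next lemma is used only in Theorem~\ref{T3}(2).

\begin{lemma}\label{powers}
If $f(y)=\sum_ic_i|y|^{p_i-1}y$, then $(LS)_1$ holds at every equilibrium.
\end{lemma}

\begin{proof}
We may assume that $\ker L=\R\phi\ne\{0\}$, so that $Q\ne0$. By standard facts on the radial equation (see \cite{BL}), $Q(0)\ne0$, the zeros of $Q$ are simple and finite in number, $Q'/Q\to-1$ at infinity, and $\phi(r)\ne0$ for large $r$. Take $R$ large and $\lambda(v)=v(R)$. We show that $\Gamma$ is analytic. Then $\Gamma(s)-\Gamma(0)=O(|\Gamma'(s)|)$, and Lemma~\ref{LS} applies.

On $[0,R]$ consider the regular solutions $W$ of $\Delta W-W+f(W)=0$ with $W(0)$ near $Q(0)$. The pair $(W(R),W'(R))$ is analytic in $W(0)$. Indeed, $f$ is analytic away from $0$. To cross a zero of $Q$, take $y=W$ as the independent variable. The resulting system for $(r,W')$ is continuous in $y$ and holomorphic in $(r,W')$, so it preserves analytic dependence.

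On $[R,\infty)$ we look for solutions $W=Qz$. With $\varrho=r^{d-1}Q^2$ and
\[
g(r,z)=\sum_ic_i|Q(r)|^{p_i-1}(z^{p_i}-z),
\]
the equation becomes $(\varrho z')'=-\varrho g$. We solve it in the form
\[
z(r)=\zeta-\int_r^\infty\int_{r_1}^\infty\frac{\varrho(r_2)}{\varrho(r_1)}\,g(r_2,z(r_2))\,dr_2\,dr_1 .
\]
For large $R$, the weight $\varrho$ decreases on $[R,\infty)$, and $g$ and $\partial_zg$ are exponentially small. So for $\zeta$ near $1$, the right-hand side is a holomorphic contraction on continuous functions with $|z-1|\le\frac12$. The solution is analytic in $\zeta$, and $\partial_\zeta z$ is close to $1$.

In both families, the derivative of $W$ with respect to the parameter at $W=Q$ is a nonzero multiple of $\phi$. Since $\phi(R)\ne0$, both can be parametrized analytically by $\tau=W(R)-Q(R)$. Gluing them gives a continuous curve $W_\tau$ in $H^1$ with $W_0=Q$ and $J'(W_\tau)=j(\tau)\lambda$. Here $j$ is a constant multiple of the jump of $W_\tau'$ at $R$, so it is analytic and $j(0)=j'(0)=0$. Thus $W_\tau=Q_s$ with $s=\tau+j(\tau)$, and $\Gamma'(s)=j(\tau)\,d\tau/ds$ is analytic.
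\end{proof}

\end{document}
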